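# Exact rates in the entropic central limit theorem for Gaussian and stable laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give necessary and sufficient conditions for the relative entropy of normalized i.i.d. sums to decay at any prescribed regularly varying rate. The conditions cover Gaussian limits in every dimension, and stable limits whose density has two-sided power bounds. In the Gaussian case we also obtain an asymptotic formula that needs no a priori moment assumption beyond the variance. For example, the rate $O(1/n)$ holds if and only if $\mathbb P(|X|>x)=O(x^{-4}\log x)$. The main tool is a linearization theorem for the relative entropy of convolution powers. We also prove a linear logarithmic Sobolev inequality for Toscani's fractional Fisher information, and answer two of his questions in the negative.

## 1. Introduction

Let $Z$ be a stable random vector in $\mathbb R^d$ with index $\alpha\in(0,2]$ and density $\omega$. We identify densities with measures. The sum of $n$ independent copies of $Z$ has the law of $n^{1/\alpha}Z+a_n$ for some $a_n\in\mathbb R^d$. For i.i.d. vectors $X,X_1,X_2,\dots$ with law $\mu$, put
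$$T_n=\frac{X_1+\dots+X_n-a_n}{n^{1/\alpha}},\qquad D_n=D(T_n\|Z)=D(\mu^{*n}\|\omega^{*n}),$$
where $D$ is relative entropy. Our basic hypothesis is
$$T_n\Rightarrow Z,\quad\text{and}\quad D_m<\infty\ \text{ for some } m. \tag{H}$$
Both parts are necessary for $D_n\to0$. We determine how fast $D_n$ tends to zero.

### 1.1 Previous results

*Gaussian limits.* Barron [3] proved that $D_n\to0$. Artstein, Ball, Barthe and Naor [1] proved that $D_n$ is monotone. The rate $O(1/n)$ was obtained under Poincaré-type inequalities in [2, 12].

The best results under moment assumptions are due to Bobkov, Chistyakov and Götze [6]; see also the survey [8, §7]. For $d=1$ and $\mathbb E|X|^s<\infty$, they expand $D_n$ in powers of $1/n$ with remainder $o((n\log n)^{-(s-2)/2})$. For $2<s<4$ this is only an upper bound, which their examples show to be sharp up to a power of $\log n$. For $d\ge5$, their bound under a fourth moment is $O(n^{-1}(\log n)^{(d-4)/2})$.

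These are sufficient conditions. Necessary and sufficient conditions for rates in Kolmogorov distance go back to Ibragimov [10]. I know of no such characterization for relative entropy.

*Stable limits.* Bobkov, Chistyakov and Götze [7] proved $D_n\to0$, without a rate, for non-extremal stable laws on the line. For symmetric laws with $1<\alpha<2$, Toscani [14] introduced a relative fractional Fisher information $I_\alpha$ and proved that, for centered $X$,
$$I_\alpha(T_n)\le n^{-(2-\alpha)/\alpha}I_\alpha(X). \tag{1}$$
In [15] he proved $D(X\|Z)\le C_\alpha I_\alpha(X)^{1/2}$. This gives $D_n=O(n^{-(2-\alpha)/(2\alpha)})$ when $I_\alpha(X)<\infty$. He asked whether $D_n$ is eventually monotone [15, §1], and whether his fractional entropy controls the $L^1$ distance [14, §4]. Rates in total variation are studied in [13].

### 1.2 New results

A *rate of order* $\delta\ge0$ is a positive nonincreasing function $\rho$ on $[1,\infty)$ that tends to $0$ and is regularly varying with index $-\delta$. We write $\rho_n=\rho(n)$. Let $H_\nu$, $\nu\in\mathbb N_0^d$, be the monic Hermite polynomials.

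**Theorem A (Gaussian limits).** *Let $Z$ be standard Gaussian in $\mathbb R^d$. Let $X$ have mean zero and identity covariance, and suppose $D_m<\infty$ for some $m$. Let $\rho$ be a rate of order $\delta$, and put $\ell_n=\log(1/\rho_n)$. Then $D_n=O(\rho_n)$ if and only if*
$$\mathbb E\big[|X|^2;\ |X|^2>n\ell_n\big]=O(\rho_n) \tag{A1}$$
*and*
$$\Gamma_n:=\sum_{3\le|\nu|\le2+\delta}\frac{(\mathbb EH_\nu(X))^2}{2\,\nu!\,n^{|\nu|-2}}=O(\rho_n). \tag{A2}$$
*Condition (A1) guarantees that the moments in (A2) exist. When both hold,*
$$D_n=\Gamma_n+\tfrac12\,\mathbb E\big(|X|^2-2n\ell_n\big)_++o(\rho_n). \tag{2}$$

**Corollary 1.** *In this setting the following hold in every dimension.*

1. *For $\delta>0$, $D_n=O(n^{-\delta})$ if and only if $\mathbb P(|X|>x)=O(x^{-2-2\delta}(\log x)^\delta)$ and all moments of $X$ of integer order less than $2+\delta$ equal those of $Z$.*
2. *If $\mathbb P(|X|>x)\sim cx^{-s}$ with $2<s<4$, then $D_n\sim c\,(s-2)^{-s/2}(n\log n)^{-(s-2)/2}$.*
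3. *If $\mathbb E|X|^4<\infty$, then $nD_n\to\sum_{|\nu|=3}(\mathbb EX^\nu)^2/(2\,\nu!)$.*

For $\alpha<2$ we assume
$$\omega(x)\asymp(1+|x|)^{-d-\alpha}. \tag{3}$$
This holds for every non-extremal stable law on the line and every rotation-invariant stable law. It excludes totally skewed laws.

Fix a random vector $Y$, independent of $X$ and $Z$, with a smooth even density supported in the unit ball. Fix $\chi\in C_c^\infty$ equal to $1$ near the origin, and put $\chi_\nu(x)=x^\nu\chi(x)$.

**Theorem B (stable limits).** *Let $0<\alpha<2$, and assume (H) and (3). Let $\rho$ be a rate of order $\delta$, and write $b=n^{1/\alpha}$. Then $D_n=O(\rho_n)$ if and only if*
$$n\,D(X+bY\,\|\,Z+bY)=O(\rho_n) \tag{B1}$$
*and*
$$n\,\mathbb E\big[\chi_\nu(X/b)-\chi_\nu(Z/b)\big]=O(\sqrt{\rho_n})\quad\text{for }1\le|\nu|\le\alpha(1+\delta/2). \tag{B2}$$
*If $1<\alpha<2$ and $\delta<2(2-\alpha)/\alpha$, then (B1) alone is necessary and sufficient.*

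**Corollary 2.** *In this setting let $d=1$, and let $X$ have a density $f=\omega+O(|x|^{-1-\beta})$ at infinity. Let $k$ be an integer with $\alpha<k<\beta$. Suppose that $m_j=\int x^j(f-\omega)\,dx$ vanishes for $j<k$. Then*
$$n^{2k/\alpha-2}D_n\longrightarrow\frac{m_k^2}{2(k!)^2}\int\frac{(\omega^{(k)})^2}{\omega}\,dx.$$

For symmetric Pareto summands with $1<\alpha<2$, one may take $\beta=2\alpha$ and $k=2$.

Both theorems rest on a general fact about convolution powers. Put
$$\Phi(t)=|t|\log(1+|t|),\qquad \psi(t)=(1+t)\log(1+t)-t\quad(t\ge-1).$$
Extend $\psi$ continuously by $\psi=\Phi/\log2$ on $(-\infty,-1)$. Define
$$u_n=n\left(\frac{d(\mu*\omega^{*(n-1)})}{d\omega^{*n}}-1\right),\qquad \Delta_n=\int\psi(u_n)\,d\omega^{*n},$$
with $\Delta_n=\infty$ if the derivative does not exist. Only one copy of $\mu$ enters $\Delta_n$.

**Theorem C (linearization).** *Let $\mu,\omega$ be arbitrary probability measures on $\mathbb R^d$ such that $\mu^{*n}-\omega^{*n}\to0$ in total variation. Suppose that $D_n=D(\mu^{*n}\|\omega^{*n})$ and $\Delta_n$ are finite for all large $n$. Let $\rho_n>0$ be any sequence with $\rho_{\lfloor n/2\rfloor}+\rho_{\lceil n/2\rceil}=O(\rho_n)$. Then*
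$$D_n=O(\rho_n)\iff\Delta_n=O(\rho_n),$$
*and in that case $D_n=\Delta_n+o(\rho_n)$.*

The function $u_n$ is the first term of Bergström's expansion [4]. The statement is in the spirit of Hall's leading-term approach for distribution functions [9]. The Young function $\Phi$ was used in the entropic limit theorem by Bobkov; see [8, §6].

Our last theorem concerns Toscani's functionals $I_\alpha$ and $\mathcal H_\alpha$, whose definitions are recalled in Section 5.

**Theorem D.** *Let $d=1$, $1<\alpha<2$, $\hat\omega(\xi)=e^{-|\xi|^\alpha}$ and $\delta_0=(2-\alpha)/\alpha$.*

*(a) Every density $f$ with a finite first moment satisfies $D(f\|\omega)\le C_\alpha I_\alpha(f)$. Hence, by (1), $D_n\le C_\alpha I_\alpha(X)\,n^{-\delta_0}$ for centered $X$ and all $n$.*

*(b) For each $\delta\in(\delta_0,2\delta_0)$ there is a smooth even density $f$ satisfying (H) and $I_\alpha(f)<\infty$ for which*
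$$\limsup_n n^\delta D_n>0,\qquad \limsup_n D_{2n}/D_n=2.$$
*Thus the exponent in (a) is optimal, and $D_n$ need not be eventually monotone.*

*(c) There are even densities $f_k$ with $\mathcal H_\alpha(f_k)\to0$ and $\inf_k\|f_k-\omega\|_{L^1}>0$.*

Since $D_{2n}\le2D_n$ always holds, the ratio in (b) is the largest possible.

**Conventions.** The total variation norm is $\|\cdot\|$. The image of a measure $\tau$ under $x\mapsto bx$ is $\tau_{[b]}$, so $g_{[b]}(x)=b^{-d}g(x/b)$ for functions. Constants $c,C>0$ may change from line to line. We use Potter's bound [5, Theorem 1.5.6]: for every $\eta>0$,
$$\rho(x)\le C_\eta(y/x)^{\delta+\eta}\rho(y)\qquad(1\le x\le y). \tag{4}$$

## 2. Linearization

### 2.1 Elementary inequalities

The function $\Phi$ is convex and $\Phi(t)\le t^2$. Also $\Phi(ct)\le\max(c,c^2)\Phi(t)$ for $c\ge0$. Since $\sqrt{\Phi(t)}/t$ decreases on $(0,\infty)$, the function $\sqrt\Phi$ is subadditive.

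For a positive measure $\pi$ and a signed measure $\tau=a\pi$, put $N_\pi(\tau)=\int\Phi(a)\,d\pi$. Put $N_\pi(\tau)=\infty$ if $\tau\not\ll\pi$. Then $N_\pi$ is convex, and $\sqrt{N_\pi}$ satisfies the triangle inequality.

For probability measures $\pi,\pi'$, and whenever the values of $N$ on the right are finite,
$$\|\tau\|\le\sqrt{N_\pi(\tau)}+N_\pi(\tau), \tag{5}$$
$$N_{\pi*\pi'}(\tau*\pi')\le N_\pi(\tau), \tag{6}$$
$$N_{\pi*\pi'}(\tau*\tau')\le\|\tau\|\,N_{\pi'}(\tau')+\|\tau'\|\,N_\pi(\tau). \tag{7}$$
Inequality (5) follows from Jensen's inequality and $\Phi(t)\ge t^2/(1+|t|)$. For the other two, let $\xi\sim\pi$ and $\xi'\sim\pi'$ be independent, and write $\tau'=a'\pi'$. The density of $\tau*\tau'$ with respect to $\pi*\pi'$ is $\mathbb E[a(\xi)a'(\xi')\mid\xi+\xi']$. Now apply Jensen's inequality and, for (7), the bound $\Phi(st)\le|s|\Phi(t)+|t|\Phi(s)$.

The ratio $\psi/\Phi$ extends to a positive continuous function on $[-\infty,\infty]$. Hence $\psi\asymp\Phi$, and $D(\pi'\|\pi)\asymp N_\pi(\pi'-\pi)$.

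**Lemma 3.** *If $\int\Phi(a_n)\,d\pi_n=O(\rho_n)$ and $\int\Phi(e_n)\,d\pi_n=o(\rho_n)$, then*
$$\int\psi(a_n+e_n)\,d\pi_n=\int\psi(a_n)\,d\pi_n+o(\rho_n).$$

*Proof.* By the continuity just noted, $\psi(\lambda a)/\psi(a)\to1$ as $\lambda\to1$, uniformly in $a\neq0$. Given $\varepsilon>0$, distinguish the cases $|e|\le\eta|a|$ and $|e|>\eta|a|$ for a small $\eta$. This gives
$$|\psi(a+e)-\psi(a)|\le\varepsilon\Phi(a)+C_\varepsilon\Phi(e).$$
Integrate, let $n\to\infty$, and then let $\varepsilon\to0$. ∎

### 2.2 Proof of Theorem C

In the rest of Section 2, products of measures are convolutions. Put
$$A_k=\mu^k-\omega^k,\qquad G_{k,n}=\frac nk\,A_k\,\omega^{n-k}\qquad(1\le k\le n).$$
These measures interpolate between $G_{1,n}$, whose density with respect to $\omega^n$ is $u_n$, and $G_{n,n}=A_n$. Write $n'=\lfloor n/2\rfloor$ and $n''=\lceil n/2\rceil$, and likewise for $k$.

**Step 1: an identity.** For $2\le k\le n$, multiply
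$$A_k=A_{k'}\omega^{k''}+A_{k''}\omega^{k'}+A_{k'}A_{k''}$$
by $n\omega^{n-k}$. This gives
$$kG_{k,n}=k'G_{k',n}+k''G_{k'',n}+\frac{nk'k''}{n'n''}\,G_{k',n'}G_{k'',n''}.$$
Since $\binom k2=\binom{k'}2+\binom{k''}2+k'k''$, induction on $k$ yields
$$G_{k,n}-G_{1,n}=\sum_{i\le n',\,j\le n''}c_{ij}\,G_{i,n'}G_{j,n''},\qquad c_{ij}\ge0,\quad\sum c_{ij}=\frac{n(k-1)}{2n'n''}\le2. \tag{8}$$

**Step 2: $V_n:=\max_k\|G_{k,n}\|$ tends to zero.** Applying (8) to $G_{k,n}$ and to $G_{n,n}$ gives
$$V_n\le\|A_n\|+4V_{n'}V_{n''}.$$
Suppose first that $\|A_n\|\le1/16$ for all $n$. By induction $V_n\le1/8$. Then $v=\limsup V_n$ satisfies $v\le4v^2\le v/2$, so $v=0$.

In general, choose $k$ with $\|A_n\|\le1/16$ for all $n\ge k$. Apply the special case to the pairs $(\mu^l,\omega^l)$ for $l=k,k+1$. It gives $n\|A_l\omega^n\|\to0$ for these two values of $l$. Since $A_1\omega^k=A_{k+1}-\mu A_k$, it follows that $n\|A_1\omega^n\|\to0$.

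The measure $A_j/j$ is the convolution of $A_1$ with a probability measure. Hence $\|G_{j,n}\|\le n\|A_1\omega^{n'}\|$ for $j\le n/2$. For $j>n/2$ we have $\|G_{j,n}\|\le2\|A_j\|$. Therefore $V_n\to0$.

**Step 3: entropy.** Put $M_n=\max_kN_{\omega^n}(G_{k,n})$. Choose $m$ such that $\Delta_m<\infty$ and $D_k<\infty$ for all $k\ge m$. Let $n\ge m^2$. By data processing, $D(\mu^k\omega^{n-k}\|\omega^n)$ is at most $D_k$ if $k\ge m$, and at most $kD(\mu\omega^{m-1}\|\omega^m)$ if $k<m$. So $M_n<\infty$.

For large $n$, (7), (8) and convexity give
$$N_{\omega^n}(G_{k,n}-G_{1,n})\le R_n:=4(V_{n'}M_{n''}+V_{n''}M_{n'}).$$
By the triangle inequality,
$$M_n\le C\min(D_n,\Delta_n)+8R_n.$$
Suppose that $\min(D_n,\Delta_n)=O(\rho_n)$. By Step 2, for all large $n$,
$$\frac{M_n}{\rho_n}\le C+\frac12\max\Big(\frac{M_{n'}}{\rho_{n'}},\frac{M_{n''}}{\rho_{n''}}\Big).$$
Induction gives $M_n=O(\rho_n)$. Thus both $D_n$ and $\Delta_n$ are $O(\rho_n)$, and $R_n=o(\rho_n)$. Lemma 3 now gives $D_n-\Delta_n=o(\rho_n)$. ∎

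### 2.3 Verifying the hypotheses

**Lemma 4.** *The hypotheses of Theorem C hold in the settings of Theorems A and B.*

*Proof.* In the Gaussian case, $-\log\omega$ grows quadratically and $X$ has finite variance. In the stable case, $-\log\omega$ grows logarithmically, and (H) implies $\mathbb E|X|^s<\infty$ for $0<s<\alpha$. So the divergences in question are finite exactly when the corresponding differential entropies exceed $-\infty$. Adding an independent summand does not decrease differential entropy. Hence $D_n<\infty$ for $n\ge m$, and $\Delta_n<\infty$ for $n\ge2$.

For total variation we recall the classical decomposition argument, which goes back to Prokhorov. We have $|\hat\mu(\xi)|\le e^{-c\min(|\xi|^\alpha,1)}$. Near $0$ this follows from the uniform convergence $|\hat\mu(n^{-1/\alpha}\xi)|^n\to|\hat\omega(\xi)|$ on $1\le|\xi|\le2$. Away from $0$ it follows because $\mu^m$ has a density.

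Write $\mu^m=a+e$, where $a,e\ge0$, the density of $a$ is bounded, and $\|e\|\le1/2$. Put $q=\lfloor n/(2m)\rfloor$ and $\pi_n=\mu^n-e^q\mu^{n-mq}\ge0$. Then
$$\|\mu^n-\pi_n\|\le2^{-q},\qquad|\hat\pi_n|\le|\hat\mu|^{n/2}\min(2,q|\hat a|),\qquad \hat a\in L^2.$$
Normalize $\pi_n$ as in the definition of $T_n$. Its Fourier transform then tends to $\hat\omega$ in $L^2$: use dominated convergence on $|\xi|\le n^{1/\alpha}$, and note that the rest is exponentially small. By Plancherel's theorem and Scheffé's lemma, the normalized densities tend to $\omega$ in $L^1$. ∎

## 3. Proof of Theorem A

Write $\ell=\ell_n$ and $U(x)=\mathbb E[|X|^2;|X|^2>x]$. In this section $\|\cdot\|_p$ is the norm of $L^p(\omega)$, and $n$ is large.

The sequence $\ell_n$ is slowly varying. Replacing $n$ by $\lfloor\varepsilon n\rfloor$ shows that the condition
$$U(cn\ell_n)=O(\rho_n) \tag{9}$$
does not depend on $c>0$.

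**Step 1: (A1) is necessary.** Let $h(x)=\frac14|x|^2\mathbf 1\{|x|^2>8\ell\}$. The entropy inequality gives
$$\mathbb Eh(T_n)\le D_n+\log\mathbb Ee^{h(Z)}\le D_n+e^{-\ell}\,\mathbb Ee^{3|Z|^2/8}\le D_n+C\rho_n.$$
For $1\le i\le n$ consider the disjoint events
$$\{|X_i|^2>32n\ell\}\cap\Big\{\max_{j\ne i}|X_j|^2\le32n\ell,\ \ \Big|\sum_{j\ne i}X_j\Big|^2\le8n\ell\Big\}.$$
The second event in this intersection is independent of $X_i$. By Chebyshev's inequality it has probability at least $1/2$. On the intersection, $h(T_n)\ge|X_i|^2/(16n)$. Hence $\mathbb Eh(T_n)\ge U(32n\ell)/32$, and $D_n=O(\rho_n)$ implies (9).

From now on assume (A1). Apply it at $\lfloor n/\ell_n\rfloor$ and use (4). This gives
$$U(n)\le C\tau_n,\qquad\tau_n:=\rho_n\ell_n^{\delta+1}. \tag{10}$$
The sequence $\tau_n$ is regularly varying with index $-\delta$. In particular $\mathbb E|X|^s<\infty$ for $0<s<2+2\delta$, so $\Gamma_n$ is defined.

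Put $r=n^{-1/2}$. The density of $ry+\sqrt{1-r^2}\,Z$ with respect to $\omega$ is the Mehler kernel
$$K_r(x,y)=\sum_\nu r^{|\nu|}\frac{H_\nu(x)H_\nu(y)}{\nu!}.$$
After rescaling space by $\sqrt n$, we have $\Delta_n=\int\psi(u_n)\,d\omega$ and $u_n=v_n+w_n$, where
$$v_n=n\big(\mathbb E[K_r(\cdot,X);|X|^2\le n]-1\big),\qquad w_n=n\,\mathbb E[K_r(\cdot,X);|X|^2>n].$$

**Step 2: small values of $X$.** Let $q=\lfloor\delta\rfloor+3$, and let $K_r^{<q}$ be the part of the series with $|\nu|<q$. Put
$$P_n=n\big(\mathbb EK_r^{<q}(\cdot,X)-1\big)=\sum_{3\le|\nu|<q}n^{1-|\nu|/2}\,\frac{\mathbb EH_\nu(X)}{\nu!}\,H_\nu.$$
Then $\frac12\|P_n\|_2^2=\Gamma_n$. We claim that
$$\|v_n-P_n\|_2=o(\sqrt{\rho_n}). \tag{11}$$

For $|y|^2\le n$, take $t=\min(1/2,1/|y|)\ge r$. By Mehler's formula,
$$\|K_t(\cdot,y)\|_2^2=(1-t^4)^{-d/2}e^{t^2|y|^2/(1+t^2)}\le C.$$
Orthogonality then gives
$$\|(K_r-K_r^{<q})(\cdot,y)\|_2\le C(r/t)^q\le Cr^q(2+|y|)^q.$$
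For $|y|^2>n$ we have $\|K_r^{<q}(\cdot,y)\|_2\le C(r|y|)^{q-1}$. Therefore
$$\|v_n-P_n\|_2\le Cn^{1-q/2}+Cn\,\mathbb E\min\{(r|X|)^{q-1},(r|X|)^q\}.$$
The first term is $o(\sqrt{\rho_n})$ because $q>2+\delta$.

If $\delta>0$, choose $s$ with $2+\delta<s<\min(q,2+2\delta)$. The second term is then at most $Cn^{1-s/2}\mathbb E|X|^s=o(\sqrt{\rho_n})$. If $\delta=0$, it equals $C\int_0^1U(nt^2)\,dt$. By (10) and Karamata's theorem [5], this is $O(\tau_n)=o(\sqrt{\rho_n})$. This proves (11).

**Step 3: large values of $X$.** Let $\lambda$ be $n$ times the law of $rX$, restricted to $\{|y|>1\}$. Let $W=\sqrt{1-r^2}\,Z$. The function $g=w_n\omega$ is the convolution of $\lambda$ with the density of $W$. By (10), both $\int g$ and $\sup g$ are $O(\tau_n)$. On the ball $B=\{|x|^2\le\ell\}$ we thus have
$$\|w_n\mathbf 1_B\|_2^2\le Ce^{\ell/2}\tau_n^2=o(\rho_n). \tag{12}$$

Next,
$$\int\mathbb E\big[(|y|+|W|)(1+|W|);\ |y|+|W|>\sqrt\ell\,\big]\,\lambda(dy)=o(\rho_n). \tag{13}$$
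Indeed, the region $|y|>\sqrt\ell/2$ contributes at most $C\ell^{-1/2}U(n\ell/4)$, which is $o(\rho_n)$ by (9). In the remaining region we must have $|W|>\sqrt\ell/2$, so its contribution is at most $C\tau_ne^{-\ell/16}=o(\rho_n)$.

Put $F(x)=(|x|^2/2-\ell)_+$ and
$$\Lambda_n=\int F\,d\lambda=\tfrac12\mathbb E(|X|^2-2n\ell)_+=O(\rho_n).$$
We have $|F(y+W)-F(y)|\le(|y|+|W|)|W|\,\mathbf 1\{|y|+|W|>\sqrt\ell\}$. So (13) gives
$$\int_{B^c}|x|\,g\,dx=o(\rho_n),\qquad\int Fg\,dx=\Lambda_n+o(\rho_n). \tag{14}$$
We deduce that
$$\int_{B^c}\psi(w_n)\,d\omega=\Lambda_n+o(\rho_n). \tag{15}$$

For the upper bound, note that $w_n\le C\ell^{\delta+1}e^{|x|^2/2-\ell}$. Hence on $B^c$
$$\psi(w_n)\le w_n\log(1+w_n)\le w_n\,(F+C|x|),$$
and (14) applies.

For the lower bound, use Young's inequality $\psi(w)\ge tw-(e^t-1-t)$ with $t=(F(x)-|x|)_+$. Where $t>0$, we have $e^t\omega(x)\le\rho_ne^{-|x|}$. Therefore
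$$\int_{B^c}\psi(w_n)\,d\omega\ge\int Fg\,dx-\int_{B^c}|x|\,g\,dx-\rho_n\int_{B^c}e^{-|x|}\,dx=\Lambda_n+o(\rho_n).$$

**Step 4: conclusion.** By (11) and (12),
$$u_n=P_n+w_n\mathbf 1_{B^c}+e_n,\qquad\|e_n\|_2^2=o(\rho_n).$$

Suppose that $D_n=O(\rho_n)$. Then $\Delta_n=O(\rho_n)$ by Theorem C. By (15) and the triangle inequality, $\int\Phi(P_n)\,d\omega=O(\rho_n)$. So $\|P_n\|_1=O(\sqrt{\rho_n})$ by (5). All norms on polynomials of degree less than $q$ are equivalent, and (A2) follows.

Conversely, assume (A2). The coefficients of $P_n$ are $O(\sqrt{\rho_n})$. Hence $\sup_B|P_n|\to0$ and $\|P_n\mathbf 1_{B^c}\|_2^2=o(\rho_n)$. Since $\psi(t)\sim t^2/2$ at $0$, Lemma 3 and (15) give
$$\Delta_n=\int_B\psi(P_n)\,d\omega+\int_{B^c}\psi(w_n)\,d\omega+o(\rho_n)=\Gamma_n+\Lambda_n+o(\rho_n).$$
Theorem C now yields (2), and in particular $D_n=O(\rho_n)$. ∎

*Proof of Corollary 1.* For $\rho_n=n^{-\delta}$, condition (9) says $U(x)=O((x^{-1}\log x)^\delta)$. This is equivalent to the stated tail bound. Condition (A2) says that $\mathbb EH_\nu(X)=0$ for $3\le|\nu|<2+\delta$. This proves part 1.

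For part 2 take $\rho_n\sim(n\log n)^{-(s-2)/2}$. Then $\Gamma_n=0$ and $2n\ell_n\sim(s-2)n\log n$, while $\frac12\mathbb E(|X|^2-y)_+\sim c\,y^{1-s/2}/(s-2)$.

For part 3 take $\rho_n=1/n$, and note that $U(x)=o(1/x)$. ∎

## 4. Proof of Theorem B

### 4.1 Preliminaries

By (3) and stability, $\omega*\omega\asymp\omega$. We also have
$$|\partial^\nu\omega|\le C_\nu\,\omega. \tag{16}$$
To see this, split the Lévy measure at radius $1$. Then $\omega=\gamma*\pi$, where the small-jump part $\gamma$ is a Schwartz probability density and $\pi$ is a probability measure. Since $|\partial^\nu\gamma|\le C\omega\le C\gamma*\omega$, we get $|\partial^\nu\omega|\le C\omega*\omega\le C\omega$.

Put $[g]_m=\max_{|\nu|\le m}\sup|\partial^\nu g|/\omega$. Let $\kappa\le C\omega$ be a probability density, and let $0<\varepsilon\le1$. Then $\kappa_{[\varepsilon]}(y)\le C\varepsilon^\alpha\omega(y)$ for $|y|\ge1$, and $\int\min(|y|,1)\,\kappa_{[\varepsilon]}(y)\,dy\le C\varepsilon^{\alpha/2}$. Splitting convolution integrals at $|y|=1$ gives, uniformly in $\varepsilon$,
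$$\omega*\kappa_{[\varepsilon]}\asymp\omega,\qquad[g-g*\kappa_{[\varepsilon]}]_0\le C_0\min\big([g]_0,\ \varepsilon^{\alpha/2}[g]_1\big). \tag{17}$$
The lower bound in the first relation follows from tightness of the family $\kappa_{[\varepsilon]}$.

The function $t\Phi(a/t)$ decreases in $t$. Therefore
$$\pi\ge c\pi',\ \ 0<c\le1\quad\Longrightarrow\quad N_\pi\le c^{-1}N_{\pi'}. \tag{18}$$
Write $Q=N_\omega$. From (6), (18) and $\omega_{[1/\varepsilon]}\ge c\varepsilon^d\omega$ we obtain
$$Q(|f|*\omega)\le CQ(f),\qquad Q(f_{[\varepsilon]})\le C\varepsilon^{-d}Q(f). \tag{19}$$

For $b>0$ define
$$\sigma_b=b^\alpha(\mu-\omega)_{[1/b]},\qquad r(b)=\rho(\max(b^\alpha,1)).$$
Then
$$\sigma_b*\kappa_{[\varepsilon]}=\varepsilon^{-\alpha}(\sigma_{\varepsilon b}*\kappa)_{[\varepsilon]}. \tag{20}$$
By (3), $Q(\omega(\cdot-y))\le C\log(2+|y|)$. Convexity gives the crude bound
$$Q(|\sigma_b|*\omega)\le Cb^{2\alpha}\qquad(b\ge1). \tag{21}$$

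Finally, let $b=n^{1/\alpha}$. The map $x\mapsto(x-a_n)/b$ sends $n(\mu-\omega)*\omega^{*n}$ to $\sigma_b*\omega$. It sends $\omega^{*(n+1)}$ to $\omega*\omega_{[1/b]}\asymp\omega$. Hence
$$\Delta_{n+1}\asymp Q(\sigma_b*\omega). \tag{22}$$

### 4.2 Changing the kernel

We use a discrete reproducing formula of the kind familiar from Besov space theory.

Let $b\ge16$ and $J=\lfloor\log_2b\rfloor-4$. For $0\le j\le J$, let $b_j$ be the largest number of the form $n^{1/\alpha}$ not exceeding $2^{-j-4}b$. Put $\varepsilon_j=b_j/b$. Then $\varepsilon_j\asymp2^{-j}$ and $\sum\varepsilon_j\le1/8$.

Given a smooth $g$, define $g_0=g$ and $g_{j+1}=g_j-g_j*\kappa_{[\varepsilon_j]}$. For every $A>0$ there is an $m$ such that
$$g=\sum_{j=0}^Jg_j*\kappa_{[\varepsilon_j]}+g_{J+1},\qquad|g_j|\le C_A2^{-Aj}[g]_m\,\omega\quad(0\le j\le J+1). \tag{23}$$
The identity is a telescoping sum. For the bound, note that convolution commutes with derivatives. In (17), use the estimate with gain $\varepsilon^{\alpha/2}$ for the last $\min(j,m)$ steps, and the other estimate for the earlier steps. This gives $[g_j]_0\le C_mC_0^j\,2^{-\alpha mj/2}[g]_m$, where $C_0$ does not depend on $m$.

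**Lemma 5.** *Let $\kappa\le C\omega$ be a probability density with $Q(\sigma_b*\kappa)=O(r(b))$ along $b=n^{1/\alpha}$. Then $Q(\sigma_b*g)=O(r(b))$ as $b\to\infty$ for every $g$ with all $[g]_m$ finite.*

*Proof.* By (21), the hypothesis holds with a single constant for all $n\ge1$. By (19), (20), (23) and (4), if $A$ is large then
$$Q(\sigma_b*g_j*\kappa_{[\varepsilon_j]})\le C2^{-Aj}\varepsilon_j^{-d-2\alpha}r(b_j)\le C2^{-j}r(b).$$
By (21), $Q(\sigma_b*g_{J+1})\le Cb^{2\alpha-A}\le Cr(b)$. Sum the square roots. ∎

From now on, $\kappa$ is the density of $Y$. Apply Lemma 5 to pass from $\omega$ to $\kappa$ and back. Together with (22) and Theorem C, this shows that $D_n=O(\rho_n)$ is equivalent to
$$Q(f_b)=O(r(b))\ \text{ along } b=n^{1/\alpha},\qquad f_b:=\sigma_b*\kappa. \tag{24}$$

Put $q_b=b^\alpha\omega_{[1/b]}*\kappa$. The left side of (B1) equals $\int\psi(f_b/q_b)\,q_b\,dx$. By (3), $q_b\ge c\omega$ everywhere, and $q_b\le C\omega$ on $\{|x|\ge2\}$. So (18) gives
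$$c\,Q(f_b\mathbf 1_{\{|x|\ge2\}})\le n\,D(X+bY\|Z+bY)\le C\,Q(f_b). \tag{25}$$

### 4.3 Necessity

Assume (24). Then (B1) follows from (25). For (B2), put $F=\sigma_b*\chi_\nu(-\,\cdot)$. The left side of (B2) is $F(0)$. By Lemma 5 and (5),
$$|F(0)|\le\int|\partial_1\cdots\partial_dF|\,dx=O(\sqrt{r(b)}).$$

### 4.4 Sufficiency

Assume (B1). We first show that there is an $m$ such that
$$\Big|\int g\,d\sigma_b\Big|\le C[g]_m\sqrt{r(b)}\qquad(b>0) \tag{26}$$
for every smooth $g$ supported in the annulus $\{1/2\le|x|\le2\}$.

For $b<16$ this is trivial. For $b\ge16$ use (23). Every $g_j$ vanishes on $\{|x|<3/8\}$, and $\kappa$ is even. So (20), (25) and (5) give
$$\Big|\int g_j*\kappa_{[\varepsilon_j]}\,d\sigma_b\Big|\le\sup|g_j|\;\varepsilon_j^{-\alpha}\int_{|x|\ge2}|f_{b_j}|\,dx\le C[g]_m\,2^{(\alpha-A)j}\sqrt{r(b_j)}.$$
The last term of (23) contributes at most $C[g]_mb^{\alpha-A}$. For large $A$, summing and using (4) proves (26).

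Let $p=\lfloor\alpha(1+\delta/2)\rfloor$. Choose a smooth $\theta$ supported in the annulus with $\sum_{i\in\mathbb Z}\theta(2^iy)=1$ for $y\ne0$. Suppose that $h$ is smooth, is constant outside a fixed ball, and vanishes at $0$ together with its derivatives of order at most $p$. The functions $h_i(y)=\theta(y)h(2^{-i}y)$ satisfy $[h_i]_m\le C\min(1,2^{-i(p+1)})$. Hence
$$\Big|\int h\,d\sigma_b\Big|=\Big|\sum_i2^{i\alpha}\int h_i\,d\sigma_{2^{-i}b}\Big|\le C\sum_i2^{i\alpha}\min(1,2^{-i(p+1)})\sqrt{r(2^{-i}b)}\le C\sqrt{r(b)}. \tag{27}$$
For $i<0$ we used that $r$ is nonincreasing. For $i\ge0$ we used (4) and $p+1>\alpha+\alpha\delta/2$.

Apply (27), uniformly in $|x|\le2$, to
$$h(y)=\kappa(x-y)-\kappa(x)-\sum_{1\le|\nu|\le p}\frac{(-1)^{|\nu|}\partial^\nu\kappa(x)}{\nu!}\,\chi_\nu(y).$$
Since $\sigma_b$ has total mass zero, (B2) gives $\sup_{|x|\le2}|f_b(x)|=O(\sqrt{r(b)})$ along $b=n^{1/\alpha}$. Together with (25), this proves (24).

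Finally, let $1<\alpha<2$ and $\delta<2(2-\alpha)/\alpha$, so that $p=1$. By (H) and the law of large numbers, $\mathbb EX=\mathbb EZ$. So $\int y\chi\,d\sigma_b=-\int y(1-\chi)\,d\sigma_b$. The same dyadic decomposition bounds this by
$$C\sum_{i\le i_0}2^{i(\alpha-1)}\sqrt{r(b)}=O(\sqrt{r(b)}),$$
where $i_0$ depends only on $\chi$. Thus (B1) implies (B2). ∎

*Proof of Corollary 2.* We have $\sigma_b*\omega(x)=b^\alpha\int\omega(x-y/b)(f-\omega)(y)\,dy$. Expand $\omega(x-y/b)$ in $y/b$ to order $k$.

For $|y|\le b$, by (16), the remainder is at most $C|y/b|^{k+1}\omega(x)$. Its integral against $|f-\omega|$ is $o(b^{-k})\,\omega(x)$. For $|y|>b$, the remainder is at most $\omega(x-y/b)+C|y/b|^k\omega(x)$, and its integral is $O(b^{-\beta})\,\omega(x)$. Hence, uniformly in $x$,
$$b^{k-\alpha}\,\frac{\sigma_b*\omega}{\omega}\longrightarrow\frac{(-1)^km_k}{k!}\,\frac{\omega^{(k)}}{\omega}.$$
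By (17), $(\omega*\omega_{[1/b]})/\omega\to1$ uniformly. Since $\psi(t)\sim t^2/2$, the stated limit holds with $\Delta_n$ in place of $D_n$. Theorem C completes the proof. ∎

## 5. Proof of Theorem D

Use the convention $\hat f(\xi)=\int e^{-i\xi x}f(x)\,dx$. Let $\mathcal D$ be the Fourier multiplier $i\,\mathrm{sgn}(\xi)|\xi|^{\alpha-1}$. For a density $f$ with a finite first moment, Toscani's information is
$$I_\alpha(f)=\int v^2f\,dx,\qquad\text{where}\quad vf=\mathcal Df+\frac x\alpha f$$
in the sense of distributions. It is infinite if no such $v$ exists, and $I_\alpha(\omega)=0$. His fractional entropy is
$$\mathcal H_\alpha(f)=\int_0^\infty\!\!\int\frac1{p_t}\Big(\mathcal Dp_t+\frac{x\,p_t}{\alpha(1+t)}\Big)^2dx\,dt,\qquad\hat p_t=e^{-t|\xi|^\alpha}\hat f.$$

### (a) The logarithmic Sobolev inequality

Here all constants depend only on $\alpha$. Let $X\sim f$ be independent of $Z$, and assume $I=I_\alpha(f)<\infty$. As in [11, 15], let $F_s$ be the density of $sX+tZ$, where $0\le s<1$ and $t=(1-s^\alpha)^{1/\alpha}$.

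We have $\widehat{vf}=\frac i\alpha e^{-|\xi|^\alpha}(e^{|\xi|^\alpha}\hat f)'$. Taking Fourier transforms therefore shows that
$$\partial_sF_s(x)=-\alpha\,\mathbb E\big[v(X)\,(\omega_{[t]})'(x-sX)\big],$$
$$v_sF_s:=\mathcal DF_s+\frac x\alpha F_s=s\,\mathbb E\big[v(X)\,\omega_{[t]}(x-sX)\big].$$
By Cauchy–Schwarz and (16),
$$\int\frac{(\partial_sF_s)^2}{F_s}\,dx\le\frac{CI}{t^2},\qquad\int v_s^2F_s\,dx\le I. \tag{28}$$

Put $h=F_s/\omega$, so that $h\le Ct^{-1}(1+|x|)^{1+\alpha}$. We show that $|v_s|$ is large wherever $h$ is large. We have
$$|\mathcal D\omega_{[t]}(y)|=\frac{|y|\,\omega_{[t]}(y)}{\alpha t^\alpha}\le C|y|^{-\alpha}.$$
In $\mathcal DF_s(x)=\mathbb E[\mathcal D\omega_{[t]}(x-sX)]$, use the equality when $|x-sX|\le t^\alpha|x|/4$, and the inequality otherwise. For $|x|\ge1$ this gives
$$|\mathcal DF_s(x)|\le\frac{|x|}{4\alpha}\big(F_s(x)+L\,\omega(x)\big),\qquad L=C_1t^{-4}.$$
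Enlarge $C_1\ge1$ so that $h<L$ on $[-1,1]$.

On $\{h\ge L\}$ we then have $|x|\ge1$ and $|v_s|\ge|x|/(2\alpha)$. Hence $\log h\le C\log(e/t)\,|v_s|$ there. On $\{h<L\}$ we have $h\log^2h\le C\log(eL)\,\psi(h-1)$. Together with (28), these give
$$\int F_s\log^2h\,dx\le C\log^2(e/t)\,\big(D(F_s\|\omega)+I\big). \tag{29}$$

Fix $s_0<1$ and put $y=\sup_{s\le s_0}D(F_s\|\omega)$. This is finite by the bound on $h$. Pointwise, $\partial_s[\omega\,\psi(h-1)]=\partial_sF_s\,\log h$, and $F_0=\omega$. So (28), (29) and Cauchy–Schwarz give
$$y\le C\sqrt{I\,(y+I)}\int_0^1\frac{\log(e/t)}{t}\,ds.$$
The integral converges because $t\asymp(1-s)^{1/\alpha}$ and $\alpha>1$. Hence $y\le CI$. Let $s_0\to1$ and use the lower semicontinuity of relative entropy. ∎

### (b) Optimality and failure of monotonicity

Fix a nonzero smooth even function $g$ supported in $\{1\le|x|\le2\}$ with $\int g=0$. Put $n_j=2^{j^2}$, $R_j=n_j^{1/\alpha}$ and
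$$f=\omega+\sum_{j\ge j_0}n_j^{-1-\delta/2}\,g_{[R_j]}.$$
The $j$th term is bounded in absolute value by $Cn_j^{-\delta/2}\omega$. For large $j_0$, therefore, $f$ is a smooth even density with $\omega/2\le f\le2\omega$, and $f/\omega\to1$ at infinity. So (H) holds.

By (3), every function $k$ with $|k|\le C\omega$ satisfies
$$\int (k_{[R]})^2/\omega\,dx\le CR^\alpha\qquad(R\ge1). \tag{30}$$
The function $\mathcal Dg$ is bounded. Off the support of $g$, it is the convolution of $g$ with a multiple of $\mathrm{sgn}(x)|x|^{-\alpha}$. Since $\int g=0$, it follows that $|\mathcal Dg|\le C\omega$. Moreover,
$$\mathcal Dg_{[R]}+\frac x\alpha g_{[R]}=R^{1-\alpha}(\mathcal Dg)_{[R]}+\frac R\alpha(xg)_{[R]}.$$
So (30) gives
$$I_\alpha(f)^{1/2}\le C\sum_jn_j^{-1-\delta/2}R_j^{1+\alpha/2}=C\sum_jn_j^{(\delta_0-\delta)/2}<\infty.$$

Put $t_n=(1-1/n)^{1/\alpha}$. After rescaling space by $n^{1/\alpha}$,
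$$u_n=\sum_jn_j^{-\delta/2}\,V(n/n_j,t_n),\qquad V(\theta,t)=\theta\,\frac{g_{[\theta^{-1/\alpha}]}*\omega_{[t]}}{\omega}.$$
Let $t\in[t_2,1]$. For $\theta\le1$, Cauchy–Schwarz, (17) and (30) give $\|V(\theta,t)\|_{L^2(\omega)}\le C\theta^{1/2}$. For $\theta\ge1$, Taylor's formula and $\int g=\int xg=0$ give $|V(\theta,t)|\le C\theta^{-\delta_0}$. Therefore
$$n^{\delta/2}\|u_n\|_{L^2(\omega)}\le C\sum_j\min\big\{(n/n_j)^{(1+\delta)/2},\ (n/n_j)^{\delta/2-\delta_0}\big\}\le C.$$
By Theorem C, $D_n=\Delta_n+o(n^{-\delta})$.

Fix $\theta=2^{-i}$ with $i\ge0$, and take $n=\theta n_j$. Since $n_{j+1}/n_j\to\infty$, the terms of the last sum other than the $j$th add up to $o(1)$. Also $V(\theta,t_n)\to V(\theta,1)$ boundedly. By Lemma 3,
$$n_j^\delta\,D_{\theta n_j}\longrightarrow\Psi(\theta):=\tfrac12\int V(\theta,1)^2\,d\omega.$$
Here $\Psi(\theta)\le C\theta$, and $\Psi(\theta)>0$ because $\hat\omega$ has no zeros. In particular $\limsup n^\delta D_n>0$.

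Since $\Psi(1)/\Psi(2^{-i})\ge c2^i$ for all $i$, we have $\sup_i\Psi(2^{-i})/\Psi(2^{-i-1})\ge2$. Hence $\limsup D_{2n}/D_n\ge2$. The reverse inequality follows from data processing. ∎

### (c) The fractional entropy does not control total variation

Choose a nonzero real even $g$ with $\hat g\in C_c^\infty(-1,1)$ and $|g|\le\omega/2$. For integers $k\ge2$, the function $f_k=\omega+g\cos(kx)$ is an even probability density, and
$$\|f_k-\omega\|_{L^1}\to\tfrac2\pi\|g\|_{L^1}>0.$$
Its evolution satisfies $p_t\ge\frac12\omega_{[(1+t)^{1/\alpha}]}\ge c(1+t)^{-1}(1+x^2)^{-2}$.

The stable part of $p_t$ contributes nothing to $\mathcal Dp_t+xp_t/(\alpha(1+t))$. So the Fourier transform of this function is supported in $\{\,||\xi|-k|\le1\}$. Together with its first two derivatives, it is $O(k^{\alpha-1}e^{-ctk^\alpha})$. By Plancherel's theorem,
$$\mathcal H_\alpha(f_k)\le C\int_0^\infty(1+t)\,k^{2\alpha-2}e^{-2ctk^\alpha}\,dt\le Ck^{\alpha-2}\longrightarrow0.\qquad∎$$
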